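\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\der{\partial}
\def\s{\sigma}
\def\d{\delta}
\def\v{\varphi}
\def\C{\mathbb{C}}
\def\Aut{{\rm Aut}}
\def\Der{{\rm Der}}
\def\Hom{{\rm Hom}}
\def\ad{{\rm ad}}
\def\gr{{\rm gr}}
\def\id{{\rm id}}
\def\Rep{{\rm Rep}}
\def\Tr{{\rm Tr}}
\def\gl{\mathfrak{gl}}
\def\gsl{\mathfrak{sl}}
\def\gD{\mathfrak{D}}

\begin{document}

\title{The endomorphisms of the Lie algebra of derivations of a free associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $F_n$ be the free associative algebra of rank $n\geq 2$ over a field of characteristic zero. We show that each nonzero endomorphism of the Lie algebra $\Der (F_n)$ is conjugation by a unique automorphism or anti-automorphism of $F_n$, and hence is bijective. This settles the noncommutative form of a conjecture of Bavula, whose commutative form is equivalent to the Jacobian Conjecture. We also find all automorphisms of the Lie algebra of derivations of a free Lie algebra.
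\end{abstract}

\section{Introduction}

Throughout, $K$ is a field of characteristic zero, all maps are $K$-linear, and $n\geq 2$. We use the following notation:
\begin{itemize}
\item $F_n:=K\langle x_1,\ldots ,x_n\rangle =\bigoplus_{k\geq 0}V^{\otimes k}$ is the free associative algebra, where $V:=\bigoplus_i Kx_i$, and $\widehat F_n:=\prod_{k\geq 0}V^{\otimes k}$ is its completion;
\item $P_n$ and $L_n$ are the polynomial algebra and the free Lie algebra on $x_1,\ldots ,x_n$;
\item $D_n:=\Der_K(F_n)$; for $f\in F_n$, the symbol $f\der_i$ denotes the derivation with $x_i\mapsto f$ and $x_j\mapsto 0$ for $j\neq i$, and $\ad (f):=[f,\cdot\,]$;
\item $D_{n,k}$, for $k\geq -1$, is the span of the $f\der_i$ with $f\in V^{\otimes (k+1)}$, and $D_{n,\geq k}:=\bigoplus_{j\geq k}D_{n,j}$;
\item $E:=\sum_i x_i\der_i$, so that $D_{n,k}=\{\d\in D_n\,|\,[E,\d ]=k\d \}$;
\item $\tau$ is the anti-automorphism of $F_n$ that fixes each $x_i$, and $G_n^{\pm}:=\Aut_K(F_n)\rtimes\langle\tau\rangle$ is the group of all automorphisms and anti-automorphisms of $F_n$;
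\item $c_\s (\d ):=\s\d\s^{-1}$ for $\s\in G_n^\pm$ and $\d\in D_n$.
\end{itemize}

Our main result makes no assumption of injectivity, surjectivity or continuity.

\begin{theorem}\label{main}
Let $1\leq m\leq n$ and let $\v :D_n\to D_m$ be a nonzero homomorphism of Lie algebras. Then $m=n$ and $\v =c_\s$ for a unique $\s\in G_n^\pm$. In particular, every nonzero endomorphism of $D_n$ is an automorphism, and $\Aut_{\rm Lie}(D_n)\simeq \Aut_K(F_n)\rtimes \mathbb{Z}/2\mathbb{Z}$.
\end{theorem}

It rests on the following criterion for invertibility.

\begin{theorem}\label{crit}
Let $\s$ be an algebra endomorphism of $F_n$. Suppose that for each $\d\in D_n$ there is $\d'\in D_n$ with $\d'\s =\s\d$. Then $\s$ is an automorphism.
\end{theorem}

{\it Structure of the proof}. (i) A proper subalgebra of $D_n$ of codimension at most $n$ is a shift of $D_{n,\geq 0}$ (Lemma \ref{sub}). Hence $m=n$, and after a formal change of variables $\v$ fixes $\der_1,\ldots ,\der_n$ and $E$.

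(ii) Only two endomorphisms of $D_n$ fix these elements, namely $\id$ and $c_\tau$ (Proposition \ref{fix}).

(iii) The formal change of variables turns out to be an endomorphism $\s$ of $F_n$ as in Theorem \ref{crit} (Proposition \ref{lift}).

(iv) Evaluate $\s$ on tuples of matrices. Its critical values are reducible tuples, and this forces its Jacobian determinant to split into a left factor and a right factor (Lemmas \ref{corank} and \ref{split}).

(v) (main step) Neither factor has a zero (Proposition \ref{left}).

(vi) So $\s$ is injective on tuples of matrices of every size, and a theorem of Augat shows that it is an automorphism.

\medskip

{\bf The polynomial case}. Every automorphism of the Lie algebra $\Der_K(P_n)$ comes from an automorphism of $P_n$; see Bavula \cite{Bav}, Kraft and Regeta \cite{KR}, and the earlier note of Rudakov \cite{Rud}. Bavula conjectured in \cite{Bav} that all nonzero endomorphisms of $\Der_K(P_n)$ are automorphisms. These endomorphisms correspond to polynomial maps with nonzero constant Jacobian, so the conjecture is equivalent to the Jacobian Conjecture for $P_n$ \cite{Kul,KR}. Theorem \ref{main} proves the corresponding statement for the free algebra, which to our knowledge was not known for any $n\geq 2$. It gives no information on the polynomial conjecture. From \cite{Bav} we take the device of normalizing the images of the partial derivatives first, and then computing the maps that fix them.

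Two features of the polynomial case are absent here. The centralizer of $\der_1,\ldots ,\der_n$ in $D_n$ is infinite dimensional, and $D_n$ is not simple, so even the injectivity of $\v$ needs a proof. That injectivity has the following consequence.

\begin{corollary}\label{nosplit}
If $I$ is a nonzero ideal of $D_n$ then every homomorphism $D_n/I\to D_n$ is zero. In particular, the surjections $D_n\to\Der_K(P_n)$ and $D_n\to D_n/\ad (F_n)$ do not split.
\end{corollary}

{\bf Jacobian theorems for the free algebra}. By the work of Dicks and Lewin \cite{DL} and Schofield \cite{Sch}, an endomorphism $\s$ of $F_n$ is an automorphism if its Jacobian matrix is invertible over $F_n\otimes F_n^{\rm op}$. That hypothesis allows one to extend derivations of $\s (F_n)$ with values in an arbitrary $F_n$-bimodule. In Theorem \ref{crit}, only the derivations with values in $\s (F_n)$ itself are assumed to extend. Pascoe \cite{Pas} showed that a free polynomial map is injective if it has no critical points on matrices of any size. The following theorem of Augat is the only deep result that we use without proof.

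\begin{theorem}\label{augat}
{\rm \cite{Aug}} Let $y_1,\ldots ,y_n\in\C\langle x_1,\ldots ,x_n\rangle$. Suppose that the map $z\mapsto (y_1(z),\ldots ,y_n(z))$ of $M_N(\C )^n$ to itself is injective for every $N\geq 1$. Then it has a free polynomial inverse, that is, $x_i\mapsto y_i$ is an automorphism of $\C\langle x_1,\ldots ,x_n\rangle$.
\end{theorem}

Our use of direct sums to compare determinantal hypersurfaces in matrices of different sizes is in the spirit of the theory of free loci of Helton, Klep and Vol\v{c}i\v{c} \cite{HKV}.

\medskip

{\bf Lie maps of prime rings}. The solution of Herstein's problems (see \cite{BCM}) describes {\em surjective} Lie homomorphisms between algebras such as $F_n/K\simeq\ad (F_n)$. It offers another route to those automorphisms of $D_n$ that are known to preserve $\ad (F_n)$. It does not cover arbitrary endomorphisms, and we do not use it.

\medskip

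{\bf The free Lie algebra}. A variant of steps (i)--(iii) gives the following theorem.

\begin{theorem}\label{lie}
Conjugation defines an isomorphism $\Aut_K(L_n)\to\Aut_{\rm Lie}(\Der_K(L_n))$.
\end{theorem}

\section{Proofs of Theorems \ref{main} and \ref{crit}}

The order of this section follows steps (i)--(vi). We use without comment that the centre of $F_n$ is $K$, and that $[\d ,\ad (f)]=\ad (\d (f))$ for $\d\in D_n$ and $f\in F_n$.

\medskip

{\bf Subalgebras of small codimension}. For $a\in K^n$, let $s_a\in\Aut_K(F_n)$ be the shift $x_i\mapsto x_i+a_i$.

\begin{lemma}\label{sub}
\begin{enumerate}
\item If $0\neq\der\in D_{n,-1}$ then $[\der ,D_{n,k+1}]=D_{n,k}$ for all $k\geq -1$.
\item $D_n$ has no proper ideal of finite codimension.
\item If $S$ is a proper subalgebra of $D_n$ of codimension at most $n$ then $S=c_{s_a}(D_{n,\geq 0})$ for some $a\in K^n$. In particular, $S$ has codimension $n$.
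\end{enumerate}
\end{lemma}

{\it Proof}. 1. After a linear change of variables, $\der =\der_1$. We have $[\der_1,g\der_i]=\der_1(g)\der_i$. For homogeneous $f\in F_n$, the finite sum
$$g=\sum_{j\geq 0}\frac{(-1)^j}{(j+1)!}\,x_1^{j+1}\der_1^j(f)$$
is homogeneous and satisfies $\der_1(g)=f$.

2. An ideal is stable under $[E,\cdot\,]$, so it is graded. If it has finite codimension then it contains $D_{n,k}$ for all large $k$, and statement 1 applies.

3. Let $\gr\, S$ be the span of the top-degree components of the elements of $S$. It is a graded subalgebra of the same codimension as $S$. It contains $D_{n,k}$ for all large $k$ and is proper, so $\gr\, S\cap D_{n,-1}=0$ by statement 1. Hence $\gr\, S\subseteq D_{n,\geq 0}$, and equality holds because the codimension is at most $n$.

Thus $S$ contains an element $E+\sum_ia_i\der_i=c_{s_a}(E)$. The subalgebra $S':=c_{s_a}^{-1}(S)$ contains $E$, so it is graded. Shifts do not change top-degree components, and so $S'=\gr\, S'=\gr\, S=D_{n,\geq 0}$. $\Box$

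\medskip

{\bf The endomorphisms that fix $\der_1,\ldots ,\der_n$ and $E$}. We identify $D_{n,0}$ with $\gl (V)$. Then $D_{n,k}\simeq V^*\otimes V^{\otimes (k+1)}$ is a completely reducible $\gl (V)$-module. We identify $\Lambda^2V$ with $[V,V]\subset F_n$.

\begin{proposition}\label{fix}
Let $\psi$ be an endomorphism of $D_n$ that fixes $\der_1,\ldots ,\der_n$ and $E$. Then $\psi =\id$ or $\psi =c_\tau$.
\end{proposition}

{\it Proof}. (i) Since $\psi (E)=E$, the map $\psi$ preserves each $D_{n,k}$. An element of $D_{n,0}$ is determined by its brackets with the $\der_i$, so $\psi$ is the identity on $D_{n,0}$. Hence $\psi$ is a homomorphism of $\gl (V)$-modules.

(ii) {\em There is $\beta\in K$ such that $\psi (\ad (v))=\beta\,\ad (v)$ for all $v\in V$}. The derivation $\ad (v)$ commutes with all $\der_i$, and therefore so does $\psi (\ad (v))$. The elements of $V\otimes V$ killed by all $\der_i$ form $\Lambda^2V$. So $v\mapsto\psi (\ad (v))$ lies in
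$$\Hom_{\gl (V)}(V,V^*\otimes\Lambda^2V)\simeq\Hom_{\gl (V)}(V\otimes V,\Lambda^2V).$$
This space is one-dimensional and is spanned by $\ad$.

(iii) $\beta^2=1$. Write $x=x_1$ and $y=x_2$, and put $A:=y^2\der_1$, $B:=x^2\der_2$. The element $A$ spans a weight space for the diagonal subalgebra of $\gl (V)$, so $\psi (A)\in KA$. As $\psi$ fixes $[\der_2,A]=2y\der_1$, we get $\psi (A)=A$. In the same way $\psi (B)=B$. Therefore $\psi$ fixes
$$A':=[x\der_2,A]=(xy+yx)\der_1-y^2\der_2,\qquad B':=[y\der_1,B]=(xy+yx)\der_2-x^2\der_1 .$$
We have $[A,B](x)=-x^2y-yx^2$ and $[A',B'](x)=-4xyx-x^2y-yx^2$. The values on $y$ follow by interchanging $x$ and $y$. So $\psi$ fixes
$$\omega :=[A',B']-3[A,B]=2[x,[x,y]]\,\der_1+2[y,[x,y]]\,\der_2,$$
and hence it fixes every element of the $\gl (V)$-module $M$ generated by $\omega$.

The module $M$ lies in $V^*\otimes W$, where $W:=[V,[V,V]]$ is the simple module with Young diagram $(2,1)$. Since $V\otimes\Lambda^2V\simeq\Lambda^3V\oplus W$, the module $\Lambda^2V$ occurs exactly once in $V^*\otimes W$, namely as $\ad (\Lambda^2V)$.

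Consider the contraction $D_{n,2}\to V\otimes V$ that sends $fx_j\der_i$ to $f$ if $i=j$ and to $0$ otherwise. It is a module homomorphism, and it sends $\omega$ to $-6[x,y]$. So $\Lambda^2V$ is a quotient of $M$. By complete reducibility, $\ad (\Lambda^2V)\subseteq M$. Thus
$$\ad ([x,y])=\psi ([\ad (x),\ad (y)])=\beta^2\,\ad ([x,y]).$$

(iv) Let $F^+:=\bigoplus_{k\geq 1}V^{\otimes k}$. Applying $\psi$ to $[\d ,\ad (x_j)]=\ad (\d (x_j))$ gives
$$\beta\,\ad (\psi (\d )(x_j))=\psi (\ad (\d (x_j))).$$
Take $\d =f\der_i$ with $f\in F^+$, and recall that $\ad$ is injective on $F^+$. We find that $\psi (f\der_i)=T(f)\der_i$ for a degree-preserving linear map $T:F^+\to F^+$ that does not depend on $i$. By (i), $T$ is the identity on $V$.

For $i\neq j$, the value of $[f\der_i,g\der_j]$ on $x_j$ is $(f\der_i)(g)$. Hence
\begin{equation}\label{T}
T\big((f\der_i)(g)\big)=(T(f)\der_i)(T(g))\qquad (f,g\in F^+).
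\end{equation}
In particular $T$ commutes with $\gl (V)$, so on $V\otimes V$ it equals $p\,\id +q\,\tau$ for some $p,q\in K$. From $\psi (A)=A$ we get $p+q=1$, and from (ii) we get $p-q=\beta =\pm 1$. So $(p,q)$ is $(1,0)$ or $(0,1)$.

Replacing $\psi$ by $\psi c_\tau$ if necessary, we may assume that $T$ is the identity on $V\otimes V$. Then (\ref{T}) with $g=x_ix_j$, $i\neq j$, gives $T(fx_j)=T(f)x_j$ for all $f\in F^+$ and all $j$. By induction on the degree, $T=\id$, and so $\psi =\id$. $\Box$

\medskip

{\bf From a Lie homomorphism to an algebra endomorphism}. Every element of $D_n$ extends to a continuous derivation of $\widehat F_n$. The continuous derivations of $\widehat F_n$ form the Lie algebra $\prod_kD_{n,k}$.

\begin{lemma}\label{euler}
Let $E'\in E+D_{n,\geq 1}$ and let $v_1,\ldots ,v_n$ be a basis of $V$. There is a continuous automorphism $\s$ of $\widehat F_n$ such that $\s^{-1}E'\s =E$ and $\s (x_j)-v_j$ has order at least $2$ for all $j$.
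\end{lemma}

{\it Proof}. On the series of order at least $2$, the map $E'-\id$ is triangular, and it acts in degree $k$ by the scalar $k-1\neq 0$. So it is bijective there. Hence there are series $y_j=v_j+(\text{terms of degree}\geq 2)$ with $E'(y_j)=y_j$. Put $\s (x_j):=y_j$. $\Box$

\begin{proposition}\label{lift}
Let $\v$ be as in Theorem \ref{main}. Then $m=n$, and there are $\rho\in G_n^\pm$ and an algebra endomorphism $\s$ of $F_n$ such that $\v (c_\rho (\d ))\,\s =\s\d$ for all $\d\in D_n$.
\end{proposition}

{\it Proof}. The subalgebra $S:=\v^{-1}(D_{m,\geq 0})$ has codimension at most $m$. Suppose that $S=D_n$. By Lemma \ref{sub}.(2), all the induced maps to the finite-dimensional Lie algebras $D_{m,\geq 0}/D_{m,\geq k}$ then vanish, so $\v =0$, a contradiction.

By Lemma \ref{sub}.(3), $m=n$, and after replacing $\v$ by some $\v c_{s_a}$ we have $S=D_{n,\geq 0}$. Thus $\v$ induces a bijection of the $n$-dimensional space $D_n/D_{n,\geq 0}$. The element $\v (E)\in D_{n,\geq 0}$ acts on this space by $-1$, because $E$ does. Therefore $\v (E)\in E+D_{n,\geq 1}$.

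Let $v_1,\ldots ,v_n$ be the basis of $V$ dual to the degree $-1$ components of $\v (\der_1),\ldots ,\v (\der_n)$. Let $\s$ be given by Lemma \ref{euler} for $E'=\v (E)$, and put $\psi (\d ):=\s^{-1}\v (\d )\s$. Then $\psi (E)=E$, so $\psi (D_{n,k})\subseteq D_{n,k}$ for all $k$. By the choice of the $v_j$, also $\psi (\der_i)=\der_i$. By Proposition \ref{fix}, after replacing $\v$ by $\v c_\tau$ if necessary,
$$\v (\d )=\s\d\s^{-1}\quad\text{on }\widehat F_n\text{, for all }\d\in D_n.$$

Put $y_i:=\s (x_i)$. The derivation $\ad (y_i)=\v (\ad (x_i))$ preserves $F_n$, so $[y_i,x_j]\in F_n$ for all $j$. Hence the homogeneous components of $y_i$ of large degree are central, and so they are zero. Thus $y_i\in F_n$, and $\s$ restricts to an endomorphism of $F_n$. $\Box$

\medskip

{\bf The Jacobian on tuples of matrices}. From here to the end of the proof of Proposition \ref{left}, $K=\C$ and $\s$ is as in Theorem \ref{crit}. Put $y_i:=\s (x_i)$ and $\Rep_N:=M_N(\C )^n$. Let $y:\Rep_N\to\Rep_N$ be the map $z\mapsto (y_i(z))_i$.

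A point of $\Rep_N$ makes $\C^N$ an $F_n$-module, and we call the point {\em reducible} or {\em irreducible} accordingly. The points that have a $k$-dimensional submodule form a closed subset of codimension at least $nk(N-k)-k(N-k)$. So the reducible points form a closed subset of codimension at least $(n-1)(N-1)$.

For $z\in\Rep_d$ and $z'\in\Rep_{d'}$, define a linear operator $J(z,z')$ on $n$-tuples $h$ of $d\times d'$ matrices by
$$y\begin{pmatrix}z&h\\0&z'\end{pmatrix}=\begin{pmatrix}y(z)&J(z,z')h\\0&y(z')\end{pmatrix}.$$
The following standard facts are checked on monomials. The operator $J(z,z)$ is the differential of $y$ at $z$, and
\begin{equation}\label{sum}
J\Big(\bigoplus_az_a,\bigoplus_bz'_b\Big)=\bigoplus_{a,b}J(z_a,z_b'),
\end{equation}
\begin{equation}\label{diff}
y(z)-y(z')=J(z,z')(z-z')\qquad\text{if }d=d'.
\end{equation}
Write $y_i=y_i(0)+\sum_jp_{ij}x_j$ with $p_{ij}\in F_n$, and let $P:=(p_{ij})\in M_n(F_n)$. Then
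\begin{equation}\label{fox}
J(z,0)h=P(z)h.
\end{equation}

\begin{lemma}\label{corank}
Let $z\in\Rep_N$.
\begin{enumerate}
\item If $J(z,z)$ is singular then $y(z)$ is reducible.
\item $J(0,0)$ is invertible in every size. The points $z$ with $y(z)$ irreducible form a nonempty Zariski open subset of $\Rep_N$.
\item If $J(z,z)$ is singular then $\dim\ker J(z,z)\geq (n-1)(N-1)-1$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $\d =f\der_i$ and $\d'\s =\s\d$. By the chain rule, $J(z,z)$ maps the tuple $(\d'(x_j)(z))_j$ to $(\d'(y_j)(z))_j$. The latter tuple has $f(y(z))$ in place $i$ and zeros elsewhere. If $y(z)$ is irreducible then, by Burnside's theorem, every matrix has the form $f(y(z))$. So $J(z,z)$ is surjective.

2. In size one, $J(0,0)$ is invertible by statement 1, and (\ref{sum}) gives the other sizes. Hence $y$ is dominant, and the second claim follows.

3. By statement 2, the critical points of $y$ form a hypersurface. Let $Z$ be an irreducible component of it through $z$. By statement 1,
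$$\dim y(Z)\leq nN^2-(n-1)(N-1).$$
At a general point of $Z$, the differential of $y|_Z$ has rank $\dim y(Z)$, so the differential of $y$ has rank at most $\dim y(Z)+1$. This is a closed condition, so it holds at $z$ too. $\Box$

\begin{lemma}\label{split}
The operator $J(z,z)$ is singular if and only if $J(z,0)$ or $J(0,z)$ is singular.
\end{lemma}

{\it Proof}. Fix $d$ and consider the polynomial $q(z,z'):=\det J(z,z')$ on $\Rep_d\times\Rep_d$. By Lemma \ref{corank}.(2), $q(0,0)\neq 0$.

Suppose that some irreducible factor of $q$ involves both $z$ and $z'$. Its zero set is irreducible and projects dominantly to each copy of $\Rep_d$. So there is a pair $(z,z')$ with
$$q(z,z')=0,\qquad q(z,0)\,q(0,z)\,q(z',0)\,q(0,z')\neq 0.$$
Let $w:=z\oplus z'\oplus 0\oplus\cdots\oplus 0$, with $r$ zero blocks of size $d$. By (\ref{sum}),
$$1\leq\dim\ker J(w,w)\leq 4nd^2$$
for every $r$. This contradicts Lemma \ref{corank}.(3) when $r$ is large.

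Hence $q(z,z')=q_1(z)q_2(z')$ for some polynomials $q_1$ and $q_2$. It follows that $q(z,z)\,q(0,0)=q(z,0)\,q(0,z)$. $\Box$

\medskip

{\bf The one-sided Jacobian has no zeros}. The idea of the next proof is as follows. Along a zero set of $\det P$, the module $y(z)$ has a small submodule or a small quotient. Direct sums show that a trace of $y_1$ on such a piece is constant. On the other hand, the extension of $\der_1$ moves this trace.

\begin{proposition}\label{left}
The matrix $P(z)$ is invertible for every $N$ and every $z\in\Rep_N$.
\end{proposition}

{\it Proof}. Suppose that $\det P$ has a zero on $\Rep_l$. As $\det P(0)\neq 0$, its zero set is a hypersurface. Let $Z$ be an irreducible component of it. By (\ref{fox}) and Lemma \ref{split}, $Z$ is also a component of the hypersurface $\Delta$ of critical points of $y$ on $\Rep_l$. Let $Z^\circ$ be a nonempty Zariski open subset of $Z$ that meets no other component of $\Delta$ and on which $P(z)$ has constant rank.

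\smallskip

(i) {\em A flow on $Z^\circ$}. Choose $\der'\in D_n$ with $\der'\s =\s\der_1$. Let $\Phi_t$ be the local flow of the polynomial vector field $z\mapsto (\der'(x_j)(z))_j$ on $\Rep_l$. Then
$$y(\Phi_tz)=y(z)+(t\,{\rm Id},0,\ldots ,0).$$
Differentiating in $z$, we see that $\Phi_t$ preserves $\Delta$. The set $Z^\circ$ is open in $\Delta$, so for $z\in Z^\circ$ we have $\Phi_tz\in Z^\circ$ for all small $t$. The spaces $\ker P(z)$ form a vector bundle over $Z^\circ$. So each $v\in\ker P(z)$ is the value at $t=0$ of a continuous family of vectors in $\ker P(\Phi_tz)$.

\smallskip

(ii) {\em A family of pairs $(z^t,v^t)$}. Choose $e\geq 1$ with $\deg p_{ij}\leq e$ for all $i,j$. Let $U$ be the finite-dimensional space of rows $u=(u_1,\ldots ,u_n)$ of elements of $F_n$ of degree at most $e$. Let $U'\subset U$ consist of the rows of degree less than $e$. For $z\in\Rep_N$ and $v=(v_1,\ldots ,v_n)\in (\C^N)^n$, define
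$$\varepsilon_{z,v}:U\to\C^N,\qquad u\mapsto\sum_ju_j(z)v_j .$$
Let $R$ be the intersection of the kernels of the maps $\varepsilon_{z,v}$ over all $z\in Z^\circ$ and $v\in\ker P(z)$. Then $R\neq U$, the rows of $P$ belong to $R$, and $x_j(R\cap U')\subseteq R$ for all $j$.

Finitely many pairs $(z,v)$ already give the intersection $R$. Move each of them as in (i), and take their direct sum. We obtain a size $d$ and a continuous family $(z^t,v^t)\in\Rep_d\times (\C^d)^n$. The kernel of $\varepsilon_{z^t,v^t}$ contains $R$, and it equals $R$ at $t=0$. By semicontinuity of the rank, for all small $t$,
\begin{equation}\label{fam}
\ker\varepsilon_{z^t,v^t}=R,\qquad y_1(z^t)=y_1(z^0)+t\,{\rm Id}.
\end{equation}

(iii) {\em A smooth irreducible variety}. Put $N:=3d$ and
$$Y:=\{ (z,v)\in\Rep_N\times (\C^N)^n\,|\,\ker\varepsilon_{z,v}=R\} .$$
A point of $Y$ is the same as an injective linear map $\iota :U/R\to\C^N$ together with a tuple $z=(z_1,\ldots ,z_n)$ such that
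$$z_j\,\iota (u+R)=\iota (x_ju+R)\quad\text{for all }u\in U'\text{ and all }j.$$
Indeed, $v$ is recovered as the image under $\iota$ of the standard basis rows, and induction on the degree shows that $\varepsilon_{z,v}$ induces $\iota$.

The displayed equations prescribe each $z_j$ on the image of $U'$. They are consistent because $x_j(R\cap U')\subseteq R$. So $Y$ is a bundle of affine spaces over the variety of injective maps $U/R\to\C^N$. That variety is nonempty, since $\dim U/R\leq d$. Hence $Y$ is smooth and irreducible.

The group ${\rm GL}_N(\C )$ acts on $Y$ by change of basis. By (\ref{fam}), $Y$ contains $(z^t\oplus w,\,v^t\oplus 0)$ for every $w\in\Rep_{2d}$.

\smallskip

(iv) {\em Small pieces}. If $(z,v)\in Y$ then $v\neq 0$ and $P(z)v=0$. So $y(z)$ is reducible, by Lemmas \ref{split} and \ref{corank}.(1). Since $Y$ is irreducible, there is a single $k$, with $0<k<N$, such that $y(z)$ has a $k$-dimensional submodule for all $(z,v)\in Y$.

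By Lemma \ref{corank}.(2), we can choose $w\in\Rep_{2d}$ with $y(w)$ irreducible. The Jordan--H\"older theorem for $y(z^0)\oplus y(w)$ shows that $k\leq d$ or $k\geq 2d$. In the first case, put $r:=k$ and call an $r$-dimensional submodule a {\em piece}. In the second case, put $r:=N-k$ and call an $r$-dimensional quotient module a {\em piece}. In both cases $1\leq r\leq d$.

Let $\Tr (z)$ be the set of traces of $y_1(z)$ on the pieces of $y(z)$. Each such trace is a sum of $r$ eigenvalues of $y_1(z)$. So $\Tr (z)$ is finite, and it is nonempty when $(z,v)\in Y$.

Let $\Sigma$ be the finite set of sums of $r$ eigenvalues of $y_1(z^0)$. Suppose that $y(w)$ is irreducible. As $r<2d$, the composition factors of a piece of $y(z^t\oplus w)$ all come from $y(z^t)$. By (\ref{fam}),
\begin{equation}\label{tr}
\Tr (z^t\oplus w)\subseteq\Sigma +rt\quad\text{whenever $y(w)$ is irreducible}.
\end{equation}

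(v) {\em A polynomial whose roots are traces}. The set
$$\mathcal{T}:=\{ (z,v,\lambda )\in Y\times\C\,|\,\lambda\in\Tr (z)\}$$
is Zariski closed, because Grassmannians are complete. It maps onto $Y$. Let $\mathcal{T}'$ be an irreducible component that dominates $Y$.

On $\mathcal{T}'$, the function $\lambda$ is a root of the characteristic polynomial of $y_1(z)$ acting as a derivation on $\Lambda^r\C^N$. This polynomial is monic, and its coefficients are regular on $Y$. Since $Y$ is normal, the monic minimal polynomial $Q$ of $\lambda$ over $\C (Y)$ also has regular coefficients, and its zero set in $Y\times\C$ is exactly $\mathcal{T}'$.

So each $(z,v)\in Y$ gives a monic polynomial $Q_{z,v}\in\C [\lambda ]$ of a fixed positive degree. It depends continuously on $(z,v)$, and all its roots lie in $\Tr (z)$. Only finitely many monic polynomials of a given degree have all their roots in a given finite set. Therefore:

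\smallskip

$(*)$ $Q_{z,v}$ is constant on any connected subset of $Y$ on which the sets $\Tr (z)$ lie in one finite set.

\smallskip

(vi) {\em The contradiction}. Fix a small $t$. The tuples $w\in\Rep_{2d}$ with $y(w)$ irreducible form a connected dense set. By (\ref{tr}), $(*)$ and continuity, the polynomial
$$Q^t:=Q_{z^t\oplus w,\;v^t\oplus 0}$$
is the same for all $w\in\Rep_{2d}$, and its roots lie in $\Sigma +rt$.

By (\ref{fam}), the points
$$(z^0\oplus z^t\oplus 0,\;av^0\oplus bv^t\oplus 0),\qquad (a,b)\in\C^2\setminus\{ 0\} ,$$
belong to $Y$. They form a connected set with a fixed first component, so $Q$ is constant on it by $(*)$. At $(a,b)=(1,0)$ its value is $Q^0$. At $(a,b)=(0,1)$ its value is $Q^t$: we may interchange the first two blocks, because $Q$ is constant on ${\rm GL}_N(\C )$-orbits, again by $(*)$.

Hence $Q^0=Q^t$. If $\lambda$ is a root of $Q^0$ then $\lambda -rt\in\Sigma$ for all small $t$. This is impossible, since $r\geq 1$ and $\Sigma$ is finite. $\Box$

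\medskip

{\bf Proof of Theorem \ref{crit}}. For each of the countably many derivations $\d =f\der_i$ with $f$ a word, choose $\d'$ as in the theorem. The coefficients of these $\d'$ and of $\s$ lie in a countable subfield of $K$, which embeds in $\C$. The hypothesis is linear in $\d$, and bijectivity of a linear map is not affected by field extension. So we may assume that $K=\C$.

By Proposition \ref{left} and (\ref{fox}), $J(z,0)$ is invertible for all $z$. The endomorphism $\tau\s\tau$ also satisfies the hypothesis of the theorem. It acts on $\Rep_N$ by $z\mapsto y(z^{\top})^{\top}$, where $\top$ transposes each matrix. Applying Proposition \ref{left} to it, we see that $J(0,z)$ is invertible for all $z$.

By Lemma \ref{split}, $J(z,z)$ is always invertible. We now argue as in \cite{Pas}. By (\ref{sum}), $J(z,z')$ is a direct summand of $J(z\oplus z',z\oplus z')$, so it is invertible. By (\ref{diff}), $y$ is injective on each $\Rep_N$. Theorem \ref{augat} shows that $\s$ is an automorphism. $\Box$

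\medskip

{\bf Proof of Theorem \ref{main}}. Let $\rho$ and $\s$ be as in Proposition \ref{lift}. By Theorem \ref{crit}, $\s\in\Aut_K(F_n)$. So $\v =c_{\s\rho^{-1}}$.

For uniqueness, let $\gamma\in G_n^\pm$ satisfy $c_\gamma =\id$. We have $c_\gamma (\ad (x_i))=\pm\ad (\gamma (x_i))$, with the sign $+$ if $\gamma$ is an automorphism and $-$ otherwise. So $\gamma (x_i)=\pm x_i+a_i$ with $a_i\in K$. Since $\gamma$ commutes with $\der_i$, the sign is $+$. Since it commutes with $E$, all $a_i$ vanish. Hence $\gamma =\id$. $\Box$

\medskip

Corollary \ref{nosplit} follows because the composite $D_n\to D_n/I\to D_n$ is not injective, and so is zero.

\section{Proof of Theorem \ref{lie}}

Let $\gD :=\Der_K(L_n)=\bigoplus_{k\geq 0}\gD_k$ be graded by the Euler derivation $E$. Then $\gD_0=\gl (V)$ and $\gD_1\simeq V^*\otimes\Lambda^2V$. The centre of $L_n$ is zero, and $\s\,\ad (f)\,\s^{-1}=\ad (\s (f))$ for $\s\in\Aut_K(L_n)$. So the map in the theorem is injective. Let $\v$ be an automorphism of $\gD$.

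\medskip

{\bf The image of $E$}. Let $\pi :\gD\to\gD_0$ be the projection. The subalgebra $\gD_{\geq 1}$ is residually nilpotent, so it contains no nonzero perfect subalgebra. Hence $\pi\v$ maps $\gsl (V)$ isomorphically onto $\gsl (V)$. The element $\pi\v (E)$ commutes with $\gsl (V)$, so $\pi\v (E)=cE$ for some $c\in K$.

If $0\neq\d\in\gD_j$ then the lowest degree $k$ that occurs in $\v (\d )$ satisfies $ck=j$. Taking $j=1$ gives $c=1/k_0$ for a positive integer $k_0$. Then $\v (\gD_{\geq 1})\subseteq\gD_{\geq k_0}$. As $\v$ is surjective, $\dim\gD /\gD_{\geq k_0}\leq n^2$, and so $k_0=1$.

The proof of Lemma \ref{euler} now gives a continuous automorphism $\s$ of the completion $\widehat L_n$ with $\s^{-1}\v (E)\s =E$. The homomorphism $\psi (\d ):=\s^{-1}\v (\d )\s$ maps each $\gD_k$ injectively, hence bijectively, to itself.

\medskip

{\bf Normalizing $\psi$}. The twist of the $\gsl (V)$-module $V$ by $\psi$ is isomorphic to $V$ or to $V^*$, and these two modules are isomorphic if $n=2$. Suppose that $n\geq 3$ and that the twist is $V^*$. Then $\psi$ gives an isomorphism of $\gsl (V)$-modules $\gD_1\simeq\gD_1^*$. This is impossible: the weights of $\gD_1$ and $\gD_1^*$ lie in the classes $1$ and $-1$ of the weight lattice modulo the root lattice, which is $\mathbb{Z}/n\mathbb{Z}$.

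So, after composing $\s$ with an element of ${\rm GL}(V)$, we may assume that $\psi$ is the identity on $\gD_0$. The space $\Hom_{\gl (V)}(V,\gD_1)$ is one-dimensional, so $\psi (\ad (v))=\beta\,\ad (v)$ for all $v\in V$, with $\beta\neq 0$. After composing $\s$ with a scalar transformation of $V$, we may assume that $\beta =1$.

The derivations $\ad (v)$ generate $\ad (L_n)$, so $\psi$ is the identity on $\ad (L_n)$. Applying $\psi$ to $[\d ,\ad (v)]=\ad (\d (v))$ gives $\psi (\d )(v)=\d (v)$ for all $v\in V$. Hence $\psi =\id$.

\medskip

{\bf End of the proof}. The derivation $\ad (\s (x_i))=\v (\ad (x_i))$ preserves $L_n$. As in Proposition \ref{lift}, this forces $\s (x_i)\in L_n$. Therefore $\v (\ad (L_n))=\ad (\s (L_n))\subseteq\ad (L_n)$. The same inclusion holds for $\v^{-1}$, so $\s (L_n)=L_n$. Thus $\s$ restricts to an automorphism of $L_n$, and $\v$ is conjugation by it. $\Box$

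\end{document}
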